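\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem_main}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\Shat}{\widehat{\S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ex}{{\operatorname{ex}}}
\renewcommand{\top}{{\operatorname{top}}}
\newcommand{\bdry}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title[The satellite group action via quotient spaces]{The group action of satellite operators\\via quotient spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

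\begin{abstract}
Davis and Ray showed that satellite operators with invertible winding number, or with strong winding number $\pm1$, act on knot concordance through a group of homology cylinders. We give a short proof which treats exotic, topological and $R$--homology concordance at once. The conditions on homology and fundamental groups that define cylinders and cobordisms say that certain quotient spaces are acyclic or contractible, and gluing does not change these quotients. As a result, a single gluing lemma gives the product in the group, the action, and the passage between knots and their exteriors.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{pattern} is a knot $P$ in the solid torus $V=S^1\times D^2$. Replacing a tubular neighborhood of a knot $K\subseteq S^3$ by the pair $(V,P)$ produces the \textit{satellite knot} $P(K)$, and the function $K\mapsto P(K)$ is called a \textit{satellite operator}.

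We are concerned with the effect of this function on three kinds of concordance. In each, two knots are equivalent if they cobound an annulus in a cobordism $U$ from $S^3$ to itself. For $\C_\top$, the annulus is locally flat and $U$ is homeomorphic to $S^3\times I$, where $I=[0,1]$. For $\C_\ex$, the annulus and $U$ are in addition smooth. For $\C_R$, where $R\subseteq\Q$ is a localization of $\Z$, both are smooth but $U$ need only be an $R$--homology cobordism.

Cochran, Davis and Ray \cite[Theorem 5.1]{CDR14} proved, using zero surgeries and Kirby calculus, that a pattern of winding number $n\neq0$ is injective on $\C_{\Z[1/n]}$, and that a pattern of strong winding number $\pm1$ is injective on $\C_\ex$ and $\C_\top$. Davis and Ray then explained this injectivity by a group action. In their theorem, $\S_*$ is the relevant monoid of patterns, $\Chat_*$ consists of concordance classes of knots in homology spheres, $\Shat_*$ consists of cobordism classes of certain homology cylinders over the torus, and $E(P)$ is the exterior of $P$ in $V$.

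\begin{theorem_main}[\cite{DR16}; see Section~\ref{sec:proof} for the definitions]
Let $*\in\{\ex,\top,R\}$. Then $\Shat_*$ is a group acting on $\Chat_*$, the map $E:\S_*\to\Shat_*$ is a monoid homomorphism, the natural map $\Psi:\C_*\to\Chat_*$ is injective, and every $P\in\S_*$ gives a commutative square
\[
\begin{CD}
\C_* @>{P}>> \C_*\\
@V{\Psi}VV @VV{\Psi}V\\
\Chat_* @>{E(P)}>> \Chat_*.
\end{CD}
\]
\end{theorem_main}

Davis \cite{Dav20} later showed that the action is compatible with the solvable filtration, but we know of no proof of the theorem other than the original. That proof starts from J.~Levine's theorem that homology cylinders form a group \cite{Lev01}, adapted to each category. It then builds a 4--manifold from three parts, one of which is a concordance exterior, and analyzes it by a Mayer--Vietoris argument and two Seifert--van Kampen arguments. Separate verifications, not written out in \cite{DR16}, are needed to see that cylinders can be stacked, that pattern exteriors are cylinders, that the action produces homology spheres, and that concordance exteriors satisfy the required conditions.

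Our proof replaces these computations by the two identities
\[
(A\cup B)/A=B/(A\cap B),\qquad (X/A)/(B/A)=X/B
\]
between quotient spaces. They handle homology and fundamental groups together, so the three categories share one argument. They show that gluing a product to the side of a cobordism neither creates nor destroys the required conditions (Lemma~\ref{lem:glue}). This one lemma takes the place of the three-part 4--manifold, the study of concordance exteriors, and the appeal to Levine's theorem.

Several ingredients are borrowed. The definitions and the formula for the action are those of \cite{DR16}, as is the argument for the injectivity of $\Psi$. The cobordism $M\times I$ that inverts a cylinder $M$ is from \cite{Lev01}. Gluing on a product is the classical way to show that satellites respect concordance (compare \cite[Section 2]{CDR14}), and the equivalence between $\Z$--homology concordance and homology cobordism of exteriors is recorded in \cite[Section 2]{Cha14}. Inclusions with contractible quotient come from Vogel's localization theory \cite{Vog78}, which Le Dimet \cite{LD88} applied to link concordance. Our contribution is to reduce the theorem to the two identities above.

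\subsection*{Outline} Section~\ref{sec:satellites} fixes notation, and Section~\ref{sec:quotients} proves the gluing lemma. Sections~\ref{sec:group}--\ref{sec:action} apply it to the group, to concordance, and to the action.

\subsection*{Remark} Apart from textbook topology we use three foundational theorems. They serve only to unwind the definitions of exotic and topological concordance, the original proof depends on them in the same places, and none is needed when $*=R$.
\begin{enumerate}
\item[(F1)] A proper locally flat surface in a 4--manifold has a normal disk bundle, extending any given one over its boundary \cite[Section 9.3]{FQ90}.
\item[(F2)] A closed simply connected 4--manifold with the integral homology of $S^4$ is homeomorphic to $S^4$ \cite{Fre82}.
\item[(F3)] The region between two disjoint locally flat 3--spheres in $S^4$ is homeomorphic to $S^3\times I$ \cite{Qui82}.
\end{enumerate}

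\section{Definitions and proof of the main theorem}\label{sec:proof}

Fix $*\in\{\ex,\top,R\}$. We call $\ex$ and $\top$ the \textit{strong} cases, and in them we set $R=\Z$. Knots and manifolds are oriented. If $*=\top$, then 4--manifolds are topological and annuli are locally flat; otherwise both are smooth.

\subsection{Satellite operators and their exteriors}\label{sec:satellites}

Let $T=\bdry V$, with longitude $\ell=S^1\times\{1\}$ and meridian $m=\{1\}\times\bdry D^2$. A \textit{piece} is a compact connected 3--manifold $A$ with $\bdry A=\bdry_-A\sqcup\bdry_+A$, where each $\bdry_\pm A$ is either empty or marked by a diffeomorphism $i_\pm:T\to\bdry_\pm A$ of degree $\pm1$. Pieces are taken up to diffeomorphism preserving orientations and markings, so a marking matters only up to isotopy. When $\bdry_+A$ and $\bdry_-B$ are nonempty, gluing them by the markings gives a piece $A\star B$. This operation is associative, with identity $T\times I$. We regard $V$ as a piece with $\bdry_+V=T$.

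A framing of a knot identifies its tubular neighborhood with $V$, and so makes its exterior a piece. For $K\subseteq S^3$ we use the Seifert framing and obtain $S^3=V\star E(K)$. For a pattern $P$ with winding number $w(P)$, we use the unique framing for which $i_-(\ell)=w(P)\,i_+(\ell)$ in $H_1(E(P))$, and obtain $V=V\star E(P)$.

The satellite $P(K)$ is the knot $P\subseteq V$ viewed in $V\star E(K)=S^3$. Likewise, the product pattern $P\star Q$ is $P\subseteq V$ viewed in $V\star E(Q)=V$. Deleting a neighborhood of $P$ gives
\begin{equation}\label{eq:ext}
E(P(K))=E(P)\star E(K),\qquad E(P\star Q)=E(P)\star E(Q).
\end{equation}
The framings agree, because the longitude of $P$ is nullhomologous in the first product, and is homologous to $w(P)w(Q)$ times the outer longitude in the second. The identity pattern is the core of $V$, with exterior $T\times I$.

\begin{definition}[{\cite[Definition 2.3]{DR16}}]
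A pattern $P$ lies in $\S_*$ if $w(P)$ is a unit of $R$ and, in the strong cases, each boundary torus of $E(P)$ normally generates $\pi_1(E(P))$. In those cases $P$ is said to have \textit{strong winding number} $\pm1$.
\end{definition}

\subsection{Homology cobordisms and quotient spaces}\label{sec:quotients}

We collapse only nonempty connected subspaces $A$ of compact connected spaces $X$, and the inclusions will always be cofibrations. Then $X/A$ is homotopy equivalent to $X$ with a cone attached along $A$, so
\begin{equation}\label{eq:quot}
\widetilde H_k(X/A;R)\cong H_k(X,A;R),\qquad \pi_1(X/A)\cong\pi_1(X)/\langle\langle\pi_1(A)\rangle\rangle.
\end{equation}

\begin{definition}
A space is \textit{negligible} if it is $R$--acyclic and, in the strong cases, simply connected. We write $A\preceq X$ if $A\subseteq X$ and $X/A$ is negligible.
\end{definition}

By \eqref{eq:quot}, $A\preceq X$ means that the inclusion is an isomorphism on $R$--homology and, in the strong cases, that $\pi_1(A)$ normally generates $\pi_1(X)$. This is exactly the condition that \cite{DR16} imposes on the ends of cylinders and of cobordisms. It holds whenever $A$ is a deformation retract of $X$.

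\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] $A\preceq A\cup B$ if and only if $A\cap B\preceq B$.
\item[(b)] If $A\preceq B\subseteq X$, then $A\preceq X$ if and only if $B\preceq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $(A\cup B)/A=B/(A\cap B)$. For (b), the space $X/B$ is obtained from $X/A$ by collapsing the negligible subspace $B/A$. By \eqref{eq:quot}, this changes neither the $R$--homology nor, in the strong cases, the fundamental group.
\end{proof}

We refer to these as rules (a) and (b). Rule (b) shows that $\preceq$ is transitive.

\begin{definition}
Let $A$ and $B$ be pieces with the same type of boundary, possibly empty. A \textit{cobordism} from $A$ to $B$ is a compact connected 4--manifold $W$ with $\bdry W=A\cup(\bdry A\times I)\cup-B$, glued by the markings. We call $\bdry A\times I$ its \textit{side}. If $A\preceq W$ and $B\preceq W$, we call $W$ a \textit{$*$--cobordism} and write $A\sim B$.
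\end{definition}

In \cite{DR16} the side is absorbed into a collar, which gives the same relation. It is clearly reflexive and symmetric. It is also transitive: if two $*$--cobordisms $W$ and $W'$ are joined along $B$, then $A\preceq W\preceq W\cup_BW'$ by rule (a), and similarly from the other end.

Given a cobordism $W$ from $A$ to $B$, and a piece $Z$ for which $Z\star A$ is defined, glue $Z\times I$ to the side of $W$ along $T\times I$. The result is a cobordism $Z\star W$ from $Z\star A$ to $Z\star B$. Define $W\star Z$ in the same way when $A\star Z$ is defined.

\begin{lemma}\label{lem:glue}
$Z\star W$ is a $*$--cobordism if and only if $W$ is, and likewise for $W\star Z$. In particular, $\star$ is well defined on $\sim$--classes of pieces.
\end{lemma}

\begin{proof}
The subspace $(Z\times I)\cup A$ deformation retracts to $Z\star A$. It meets $W$ in $(T\times I)\cup A$, which deformation retracts to $A$. Rules (b), (a) and (b) in turn give
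\begin{align*}
Z\star A\preceq Z\star W&\iff (Z\times I)\cup A\preceq Z\star W\\
&\iff (T\times I)\cup A\preceq W\iff A\preceq W.
\end{align*}
The same argument applies to $B$, and to $W\star Z$.
\end{proof}

\subsection{Patterns in the group of homology cylinders}\label{sec:group}

\begin{definition}[{\cite[Definitions 2.5--2.7]{DR16}}]
A \textit{generalized satellite operator} is a piece $M$ with two boundary tori, such that $\bdry_\pm M\preceq M$ and, for some unit $u\in R$,
\begin{equation}\label{eq:unit}
i_-(\ell)=u\,i_+(\ell),\qquad i_-(m)=u^{-1}i_+(m)\qquad\text{in }H_1(M;R).
\end{equation}
Let $\Shat^0_*$ be the set of these, and let $\Shat_*=\Shat^0_*/{\sim}$.
\end{definition}

\begin{proposition}\label{prop:group}
$\Shat^0_*$ is a monoid under $\star$, and $\Shat_*$ is a group.
\end{proposition}

\begin{proof}
Let $M,N\in\Shat^0_*$. By rule (a), $\bdry_-M\preceq M\preceq M\star N$ and $\bdry_+N\preceq N\preceq M\star N$. The units in \eqref{eq:unit} multiply, so $M\star N\in\Shat^0_*$. Thus $\Shat^0_*$ is a monoid with identity $T\times I$, and by Lemma~\ref{lem:glue} so is $\Shat_*$.

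Let $\overline M\in\Shat^0_*$ be $-M$ with its two markings exchanged. The boundary of $M\times I$ contains
\[
(M\times\bdry I)\cup(\bdry_+M\times I)\cong M\star\overline M
\qquad\text{and}\qquad
\bdry_-M\times[\tfrac13,\tfrac23]\cong T\times I,
\]
and $M\times I$ is a cobordism between these pieces, with the rest of $\bdry_-M\times I$ as its side. Each of the two pieces $A$ has a boundary torus $F=\bdry_-M\times\{t\}$, which satisfies both $F\preceq A$ and $F\preceq M\times\{t\}\preceq M\times I$. By rule (b), $A\preceq M\times I$. Hence $M\star\overline M\sim T\times I$, and a monoid in which every element has a right inverse is a group.
\end{proof}

\begin{proposition}\label{prop:E}
$\S_*$ is a monoid, and $E:\S_*\to\Shat_*$ is a monoid homomorphism.
\end{proposition}

\begin{proof}
Let $P\in\S_*$ have winding number $w$ and tubular neighborhood $\nu$. Up to homotopy, the inclusion $\nu\subseteq V$ is a map of circles of degree $w$. Since $w$ is a unit, $\nu\preceq V$, and rule (a) gives $\bdry_-E(P)\preceq E(P)$. By Lefschetz duality the $R$--homology of $(E(P),\bdry_+E(P))$ vanishes as well. In the strong cases $\bdry_+E(P)$ normally generates $\pi_1(E(P))$ by hypothesis, so in all cases $\bdry_+E(P)\preceq E(P)$. The equations \eqref{eq:unit} hold with $u=w$: the first is our choice of framing, and the second comes from a meridional disk of $V$ punctured by $P$. Thus $E(P)\in\Shat^0_*$.

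Conversely, if $w(P)$ is a unit and $E(P)\in\Shat^0_*$, then $P\in\S_*$ by definition. Both claims now follow from \eqref{eq:ext} and Proposition~\ref{prop:group}.
\end{proof}

\subsection{Concordance of knots in homology spheres}\label{sec:concordance}

\begin{definition}[{\cite[Definition 2.10]{DR16}}]
Knots $K\subseteq X$ and $J\subseteq Y$ in $R$--homology spheres are \textit{concordant} if they cobound an annulus in a $*$--cobordism from $X$ to $Y$. The set of concordance classes is $\Chat_*$.
\end{definition}

\begin{proposition}\label{prop:Psi}
The map $\Psi:\C_*\to\Chat_*$ sending $[K]$ to $[(K,S^3)]$ is well defined and injective.
\end{proposition}

\begin{proof}
It suffices to see that the two definitions allow the same cobordisms from $S^3$ to itself. For $*=R$ this is immediate. In the strong cases, a manifold homeomorphic to $S^3\times I$ is certainly a $*$--cobordism. Conversely, a $*$--cobordism is a homology $S^3\times I$ whose fundamental group is normally generated by $\pi_1(S^3)=1$. Capping it with two balls gives $S^4$ by (F2), so it is homeomorphic to $S^3\times I$ by (F3).
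\end{proof}

A framed knot in a closed 3--manifold $X$ amounts to a decomposition $X=V\star A$. Writing $\ell$ and $m$ also for their images in $A$, we have $H_1(X;R)=H_1(A;R)/\langle m\rangle$. So, by Poincar\'e duality, $X$ is an $R$--homology sphere exactly when $m$ generates $H_1(A;R)$. In that case $H_2(X;R)=0$, so the exact sequence of $(X,A)$ shows that $m$ has infinite order. Hence at most one framing has $\ell=0$ in $H_1(A;R)$. We call it the \textit{zero framing}, and write $E(K)$ for the corresponding piece. In a $\Z$--homology sphere it always exists and is the Seifert framing. The exteriors of zero-framed knots in $R$--homology spheres therefore form the set
\[
\E=\{\text{pieces $A$ with }\bdry A=\bdry_-A\cong T\ :\ m\text{ generates }H_1(A;R)\text{ and }\ell=0\}.
\]

\begin{proposition}\label{prop:exteriors}
Suppose that $K\subseteq X$ has a zero framing. A knot $J\subseteq Y$ is concordant to $K$ if and only if $J$ has a zero framing and $E(K)\sim E(J)$.
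\end{proposition}

\begin{proof}
If $W$ is a $*$--cobordism from $E(K)$ to $E(J)$, then $V\star W$ is a $*$--cobordism from $X$ to $Y$ by Lemma~\ref{lem:glue}, and the core annulus of $V\times I$ joins $K$ to $J$.

Conversely, take an annulus from $K$ to $J$ in a $*$--cobordism $U$. It has a normal disk bundle, by (F1) if $*=\top$. The zero framing of $K$ extends over this bundle, since the annulus deformation retracts to $K$. This writes $U=V\star W$, where $W$ is a cobordism from $E(K)$ to the exterior $B$ of $J$ with some framing. By Lemma~\ref{lem:glue}, $W$ is a $*$--cobordism. The longitudes of $E(K)$ and $B$ cobound the annulus $\ell\times I$, so the latter vanishes in $H_1(W;R)\cong H_1(B;R)$. Thus the framing of $J$ is the zero framing, and $B=E(J)$.
\end{proof}

This identifies $\E/{\sim}$ with a subset of $\Chat_*$ containing $\Psi(\C_*)$. When $R=\Z$, and in particular in the strong cases, the subset is all of $\Chat_*$.

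\subsection{The action of generalized satellite operators}\label{sec:action}

Davis and Ray define $M\cdot K$ to be the core of $V$ in $V\star M\star E(K)$, gluing along the meridian and longitude of $K$. In terms of exteriors, this is multiplication by $M$.

\begin{proposition}\label{prop:action}
The group $\Shat_*$ acts on $\Chat_*$, with $[M]\cdot[A]=[M\star A]$ for $A\in\E$.
\end{proposition}

\begin{proof}
Since $\bdry_+M\preceq M$, rule (a) gives $A\preceq M\star A$. Hence $H_1(M\star A;R)\cong H_1(A;R)$ is generated by the curve $i_+(m)$ of $M$, and $i_+(\ell)=0$. By \eqref{eq:unit} the same is true of $i_-(m)$ and $i_-(\ell)$, so $M\star A\in\E$. The formula is well defined by Lemma~\ref{lem:glue}, and it is an action on $\E/{\sim}$ because $\star$ is associative with identity $T\times I$. We let the group fix any classes outside $\E/{\sim}$.
\end{proof}

\begin{remark}
The last sentence of the proof covers a case which \cite{DR16} leaves unspecified. When $R\neq\Z$, a knot in an $R$--homology sphere may have no preferred longitude to glue along; an example is $\mathbb{RP}^1\subseteq\mathbb{RP}^3$ with $R=\Z[\frac12]$. The convention for such knots has no effect on the commutative square. If one prefers to act by gluing on all knots, one can work with framed knots and framed concordances: the same proofs apply with the condition $\ell=0$ omitted.
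\end{remark}

\begin{proof}[Proof of the main theorem]
Propositions~\ref{prop:group}, \ref{prop:E}, \ref{prop:Psi} and \ref{prop:action} give the group, the homomorphism, the injection and the action. For $P\in\S_*$ and $K\subseteq S^3$, equation \eqref{eq:ext} gives
\[
\Psi[P(K)]=[E(P)\star E(K)]=E(P)\cdot\Psi[K].
\]
Since $\Psi$ is injective, this shows both that $P$ is well defined on $\C_*$ and that the square commutes.
\end{proof}

As in \cite{DR16}, the injectivity theorem follows at once.

\begin{corollary}[{\cite[Theorem 5.1]{CDR14}}]
Every $P\in\S_*$ is injective on $\C_*$.
\end{corollary}

\begin{proof}
The map $\Psi\circ P=E(P)\circ\Psi$ is an injection followed by a bijection.
\end{proof}

\end{document}
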